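\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
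\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\pr}{pr}

\title{Linear FI-groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg, Farb and Nagpal established the Noetherian property for FI-modules and applied it to the congruence FI-groups inside $\GL_\bullet(R)$. We prove a structure theorem for all sub-FI-groups of $\GL_\bullet(R)$, over any associative ring $R$. In the limit $n\to\infty$, such a group is unitary over its ring of entries, is monomial modulo an explicit ideal $J$, and contains the commutator subgroup of an explicit congruence group of level $J^6$. Thus invariance under permutation matrices alone forces a sandwich theorem of the kind that Bass deduced from invariance under elementary matrices. No unipotent elements are needed. We give two applications: a classification over integral domains, and a nonabelian Noetherian property over number rings, which holds up to an abelian quotient.
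\end{abstract}

\section{Introduction}

In \cite{CEFN}, Church, Ellenberg, Farb and Nagpal showed that over a Noetherian ring, finite generation of FI-modules passes to submodules. Symmetry under permutations therefore leaves very few possibilities for an \emph{additive} group of matrices. Their first application concerns \emph{multiplicative} groups of matrices: the congruence subgroups $\Gamma_n(\mathfrak p)$, which form a sub-FI-group of $\GL_\bullet(R)$.

Other sub-FI-groups are easy to write down. Take any invertible matrix, let it act on every possible choice of coordinates, and form the group that these copies generate. For a fixed $n$, no description of the finitely generated subgroups of $\GL_n(R)$ can be expected, even for $R=\Z$. The purpose of this paper is to show that the situation changes as $n\to\infty$. Over \emph{every} ring, a group obtained in this way is either monomial or contains the commutator subgroup of a congruence group of explicit nonzero level. We prove three results:
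\begin{itemize}
\item a sandwich theorem for sub-FI-groups of $\GL_\bullet(R)$, with no hypothesis on the ring or the group;
\item a classification of the irreducible examples over integral domains, up to level;
\item a Noetherian property for sub-FI-groups of $\GL_\bullet(\mathcal O_K)$.
\end{itemize}

\subsection{The sandwich theorem}

Rings are associative and unital. Let $\GL(R)=\bigcup_n\GL_n(R)$, and let $S_\infty\subset\GL(R)$ be the group of permutation matrices. The union of a sub-FI-group of $\GL_\bullet(R)$ is normalized by $S_\infty$. Conversely, a subgroup $\Gamma$ normalized by $S_\infty$ is the union of the FI-group $n\mapsto\Gamma\cap\GL_n(R)$. Our results concern this union, so by a \emph{linear FI-group over $R$} we mean a subgroup of $\GL(R)$ normalized by $S_\infty$. It is \emph{finitely generated} if it is generated by the $S_\infty$-conjugates of finitely many elements.

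If $B$ is a ring with an involution $*$, we also write $*$ for the conjugate transpose of a matrix. Let $\U_n(B)=\{g\mid g^*g=gg^*=1\}$. For a $*$-stable ideal $I$, let $\U_n(B,I)$ be the kernel of reduction modulo $I$. We omit $n$ to denote the union over all $n$.

Give $R\times R^{\mathrm{op}}$ the involution exchanging the factors. Then
\[g\mapsto\hat g,\qquad \hat g_{ij}=\big(g_{ij},(g^{-1})_{ji}\big)\]
is an isomorphism $\GL(R)\cong\U(R\times R^{\mathrm{op}})$, which we treat as an identification. We attach two invariants to a linear FI-group $\Gamma$.
\begin{itemize}
\item Its \emph{ring of entries} $B(\Gamma)\subset R\times R^{\mathrm{op}}$ is generated by the $\hat g_{ij}$ for $g\in\Gamma$. It is $*$-stable, and $\Gamma\subset\U(B(\Gamma))$.
\item Its \emph{level} $J(\Gamma)$ is the additive group generated by the products $\hat g_{il}(\hat g_{jl})^*$ for $g\in\Gamma$ and $i\neq j$.
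\end{itemize}
These products are the off-diagonal entries of the idempotents $\hat gE_{ll}\hat g^{-1}$. So $J(\Gamma)$ measures the failure of $\Gamma$ to be monomial, where over a general ring we call a group \emph{monomial} if all these idempotents are diagonal.

Let $\one$ be the row $(1,\ldots,1)$. Let $T$ be the matrix with $T_{ij}=1$ for $i<j$ and all other entries $0$. Put $\Alt_n(I)=\{\Lambda-\Lambda^*\mid\Lambda\in\Mat_n(I)\}$, and define the group
\[\Theta_n(I)=\big\{h\in\U_n(B,I)\ \big|\ \one h=\one,\ \ h^*Th-T\in\Alt_n(I)\big\}.\]
The last condition is the form parameter condition of Bak \cite{Bak}, which separates orthogonal from symplectic groups in characteristic $2$. It is automatic when $2$ is invertible in $B$, and then $\Theta_n(I)$ is the stabilizer of $\one$ in the principal congruence subgroup. Let $\Theta(I)=\bigcup_n\Theta_n(I)$.

\begin{maintheorem}[{\bf Sandwich theorem}]\label{thm:A}
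Let $\Gamma$ be a linear FI-group over any ring, and let $B=B(\Gamma)$ and $J=J(\Gamma)$. Then $J$ is a $*$-stable two-sided ideal of $B$, and for every $h\in\Theta_n(J^6)$ there is a matrix $h'$ with $h\oplus h'\in\Gamma$. In particular
\[[\Theta(J^6),\Theta(J^6)]\ \subset\ \Gamma\ \subset\ \U(B),\]
and $\Gamma$ is monomial modulo $J$. Over a commutative ring, $J^6$ can be replaced by $J^4$.
\end{maintheorem}

Taking $R=\Mat_d(A)$, the theorem covers groups normalized only by permutations of $d\times d$ blocks, such as the symplectic groups. It applies equally to group rings, free algebras and operator algebras. If $B$ is simple as a ring with involution, it says that $\Gamma$ is either monomial or contains $[\Theta(B),\Theta(B)]$.

The passage to commutators cannot be avoided, since $\GL(R)/E(R)=K_1(R)$. Neither can the condition $\one h=\one$, since that condition itself defines a linear FI-group. We do not claim that the exponents are optimal, and we give no bound on the size of $h'$.

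\begin{remark}
Bass \cite{Bass} proved that a subgroup of $\GL(R)$ normalized by $E(R)$ lies between $E(R,I)$ and $\GL(R,I)$ for some ideal $I$. There are many extensions, to unitary groups, to overgroups of classical groups, and to subnormal subgroups; see \cite{BP,Pr,VP,Vo}. All of these begin with a supply of elementary matrices. Unipotent elements also drive Venkataramana's arithmeticity theorem for the Burau representation on many strands \cite{Ve}. The groups in Theorem~\ref{thm:A} may have no nontrivial unipotent elements at all.
\end{remark}

\begin{remark}
Groups generated by permuted copies of one matrix also occur in the theory of circuits. Bouland--Aaronson \cite{BA} and Sawicki \cite{Sa} proved that the copies of a nontrivial beam splitter generate a \emph{dense} subgroup of a compact classical group. Exact descriptions are known for particular generators over particular rings, such as $\Z[1/2]$ and $\Z[1/\sqrt2,i]$ \cite{AGR,GS}. Linear gates over $\mathbb F_2$ appear in the classification of Aaronson--Grier--Schaeffer \cite{AGS}. Theorem~\ref{thm:A} gives an exact statement for arbitrary generators.
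\end{remark}

\subsection{Applications}

\para{Application 1: Integral domains}
Over a domain, the auxiliary conditions in $\Theta$ can be removed as soon as $\Gamma$ does not visibly satisfy them.

\begin{maintheorem}[{\bf Classification over domains}]\label{thm:B}
Let $\Gamma$ be a linear FI-group over a field of characteristic $\neq2$, and let $R$ be the subring generated by its matrix entries. Assume that $\Gamma$ is not monomial, and fixes neither the all-ones row nor the all-ones column. Then there is a nonzero ideal $\fa\subset R$ for which one of the following holds.
\begin{enumerate}
\item $[\GL(R,\fa),\GL(R,\fa)]\subset\Gamma\subset\GL(R)$.
\item $R$ has an involution, possibly trivial, which preserves $\fa$ and for which $[\U(R,\fa),\U(R,\fa)]\subset\Gamma\subset\U(R)$.
\end{enumerate}
\end{maintheorem}

For example, let $\vartheta$ be any angle that is not a multiple of $\pi/2$. The rotations through $\vartheta$ in the coordinate planes generate a group containing the commutator subgroup of a principal congruence subgroup of $\mathrm O(\Z[\cos\vartheta,\sin\vartheta])$. This holds even when $\cos\vartheta$ is transcendental.

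\para{Application 2: The Noetherian property}
For a linear FI-group $\Gamma$, the quotient $\Gamma/[\Gamma,S_\infty]$ is abelian, because any two elements can be conjugated by $S_\infty$ to have disjoint supports. It plays the role of $K_1$. Over number rings it is the only possible obstruction to finite generation.

\begin{maintheorem}[{\bf Noetherian property}]\label{thm:C}
Let $R$ be a commutative ring with finitely generated additive group, such as the ring of integers of a number field. For every linear FI-group $\Gamma$ over $R$, the linear FI-group $[\Gamma,S_\infty]$ is finitely generated. Hence $\Gamma$ is finitely generated if and only if the abelian group $\Gamma/[\Gamma,S_\infty]$ is.
\end{maintheorem}

The proof reduces the statement to the Noetherian property of FI-modules \cite[Theorem~A]{CEFN}. We do not prove that the abelian quotient is always finitely generated. Neither hypothesis on $R$ can simply be dropped: consider $\GL(\Z+2t\Z[t])$ over $\Z[t]$, or the diagonal matrices over $\Mat_2(\Z)$ with entries in a free group of infinite rank.

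\para{The method}
The orbits of a linear FI-group on matrices with $k$ columns form a commutative monoid under stacking. Its homomorphisms are the conservation laws of the group, a point of view used for reversible gates in \cite{AGS,Je}. In \S\ref{sec:general} we show that conservation laws are quadratic, much as in the Darmois--Skitovich theorem \cite{KLR}. This shows that $h$ and $1$ lie in the same orbit after the same extra rows, or \emph{catalysts}, are appended to both.

The main difficulty is to remove the catalysts, since the monoid need not be cancellative. We cut the problem into many small pieces and let each piece borrow its catalysts from the others. Over a commutative ring the pieces are scalar multiples of the original problem (\S\ref{sec:comm}). In general they are not, and we control the errors with an algebraic version of a quasicentral approximate unit \cite{Ar} (\S\ref{sec:main}).

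\section{General results on linear FI-groups}\label{sec:general}

Given $\Gamma$, let
\[G=\{(g\sigma,\sigma)\mid g\in\Gamma,\ \sigma\in S_\infty\}\subset\GL(R\times\Z).\]
This group contains the permutation matrices, and $\Gamma$ is the kernel of its projection to $\GL(\Z)$. Forgetting the $\Z$-components gives a surjection $B(G)\to B(\Gamma)$, and $J(G)=J(\Gamma)\times0$. So the congruence subgroups of level $J^c$ for $G$ and for $\Gamma$ are the same. From now on $B=B(G)$ and $J=J(G)$. Thus $S_\infty\subset G\subset\U(B)$, and the entries of $G$ generate $B$.

\subsection{Frames, contractions and crossings}

Matrices have entries in $B$ and finitely many rows and columns. We write $(x;y)$ for $x$ stacked above $y$, and $(x,y)$ for $x$ beside $y$. The stack of $M$ copies of $y$ is $y^{(M)}$.

\begin{definition}
A \emph{contraction} is a submatrix of an element of $G$. A \emph{frame} is such a submatrix which includes all the nonzero entries of its columns. A \emph{crossing} is a matrix $e_1e_2^*$, where $(e_1;e_2)$ is a contraction.
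\end{definition}

Since $G\supset S_\infty$, these notions do not depend on how rows and columns are numbered. Frames satisfy $a^*a=1$, and they are closed under products and direct sums. Every contraction $e$ extends to a frame $(e;w)$. It follows that contractions are closed under products and direct sums; they are also closed under adjoints. In particular, every matrix over $B$ is a signed sum of contractions.

If $a$ is a frame, then so is
\begin{equation}\label{eq:reflection}
\begin{pmatrix}0&a^*\\ a&1-aa^*\end{pmatrix}.
\end{equation}
Indeed, if $a$ consists of some columns of $g$, this matrix is $g\sigma g^{-1}$, where $\sigma$ exchanges the indices of those columns with unused indices.

\begin{lemma}\label{lem:crossing}
Let $\eps$ be a crossing.
\begin{enumerate}
\item The matrices $\eps^*$, $-\eps$, and $e\eps e'$ for contractions $e,e'$, are crossings. The stack $(\eps;-\eps)$ is a contraction.
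\item There is a square matrix $p$ such that $(p,\eps,1-p)$ is a contraction.
\item If $\eps_1,\ldots,\eps_r$ are crossings, then $(\eps_1+\cdots+\eps_r)y=e\,y^{(2^r)}$ for some contraction $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims about $\eps^*$ and $e\eps e'$ follow from the definition. Write $\eps=e_1e_2^*$, and extend the $e_i$ to complete rows $(e_i,e_i')$ of an element of $G$. Put $p=e_1e_1^*$. Unitarity gives $e_1'e_2'^*=-\eps$ and $e_1'e_1'^*=1-p$. So $-\eps$ is a crossing, and
\[(\eps;-\eps)=(e_1\oplus e_1')\,(e_2,e_2')^*,\qquad (p,\eps,1-p)=(e_1,e_1')\big((e_1;e_2)^*\oplus e_1'^*\big).\]
Finally $x+\eps y=(p,\eps,1-p)(x;y;x)$, so by induction $2^r-1$ copies of $y$ suffice in part 3.
\end{proof}

The group $J$ is spanned by the $1\times1$ crossings. Part 1 therefore shows that $J$ is a $*$-stable two-sided ideal, and that every matrix with entries in $J$ is a sum of crossings. Since $B(G)\to B(\Gamma)$ is surjective, this proves the first claim of Theorem~\ref{thm:A}.

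\subsection{The monoid of orbits}

Fix $k$. Extend a matrix $x$ with $k$ columns by infinitely many zero rows, and let $[x]$ be its orbit under left multiplication by $G$. The orbits form a commutative monoid $\cC_k$ with $[x]+[y]=[(x;y)]$. Write $X\leq Y$ if $Y=X+Z$ for some $Z$. Then $[ax]=[x]$ for a frame $a$, and $[ex]\leq[x]$ for a contraction $e$. Right multiplication by any $k\times k$ matrix is an endomorphism of $\cC_k$.

\begin{lemma}\label{lem:reduce}
If $h\in\U_k(B,J)$ and $[h]=[1_k]$, then $h\oplus h'\in\Gamma$ for some $h'$. The commutator of two such matrices $h_1,h_2$ lies in $\Gamma$.
\end{lemma}
\begin{proof}
Some element of $G$ has $(h;0)$ as its first $k$ columns, so by unitarity it has the form $h\oplus h''$. Its $\Z$-component is a permutation fixing $1,\ldots,k$, and dividing by this permutation gives $h\oplus h'\in\Gamma$. For the second claim, conjugate by a permutation so that $h_1'$ and $h_2'$ have disjoint supports.
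\end{proof}

Write $h=1+\xi$, and suppose $\one\xi=0$. Modulo $\Alt_k(I)$ we have $\xi^*T+T\xi\equiv(T^*+T)\xi=-\xi$. So $h\in\U_k(B,I)$ lies in $\Theta_k(I)$ if and only if
\begin{equation}\label{eq:theta}
\one\xi=0\qquad\text{and}\qquad\xi-\xi^*T\xi=\Lambda-\Lambda^*\ \text{ for some }\Lambda\in\Mat_k(I).
\end{equation}
In particular $\Theta_k(I)\subset\Theta_{k+1}(I)$. To prove Theorem~\ref{thm:A}, we must deduce $[h]=[1_k]$ from \eqref{eq:theta}. The basic relation in $\cC_k$ is the following.

\begin{lemma}[{\bf Exchange relation}]\label{lem:exchange}
For a contraction $e$, and matrices $z,t$ of the appropriate shapes,
\[[e^*z+t]+[z]+[et]=[e^*z]+[t]+[z+et].\]
\end{lemma}
\begin{proof}
Extend $e$ to a frame $a=(e;w)$. The frame \eqref{eq:reflection} takes $(e^*z+t;\,z;\,0)$ to $(e^*z;\,z+et;\,wt)$. Add $[et]$ to both classes and use $[et]+[wt]=[t]$.
\end{proof}

\subsection{The pairing}

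We will need relations that hold uniformly in a parameter, so we work with \emph{families} of matrices indexed by a fixed set. The sizes may vary within a family, and all operations are termwise. A family is a contraction or a crossing if each of its terms is. Let $\fB$ consist of the finite signed sums of contractions, and $\fJ$ of the finite sums of crossings. These are sums of families, so \emph{the number of summands does not depend on the index}. Both classes are closed under adjoints, and $\fB\fJ\fB\subset\fJ\subset\fB$. A product of such classes always means the set of finite sums of products.

Let $\cC$ be the monoid of families of elements of $\cC_k$. Fix a \emph{face} $F\subset\cC$, meaning a submonoid such that $X\leq Y\in F$ implies $X\in F$. We use $\approx$ for equality in the monoid obtained by inverting $F$. For $X,Y\in\cC$, the relation $X\approx Y$ means that $X+Z=Y+Z$ for some $Z\in F$. Let $\cA$ be the group generated by $F$ in this localization, and put
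\[D=\{x\mid[x]\in F\},\qquad V=\fJ D.\]
The set $D$ is closed under stacking and under left multiplication by contractions. By Lemma~\ref{lem:crossing}.2 we have $[x+\eps y]\leq2[x]+[y]$, so
\begin{equation}\label{eq:DV}
D+V\subset D.
\end{equation}
For $z\in D$ and $t\in V$ of the same shape, we can therefore define
\[\ip zt=[z+t]-[z]-[t]\in\cA.\]

\begin{proposition}\label{pr:pairing}\
\begin{enumerate}
\item The pairing is additive in $t$, and $\ip{z+v}t=\ip zt+\ip vt$ for $v\in V$. In particular it is symmetric and biadditive on $V$.
\item If $b$ is a contraction or $b\in\fJ$, then $\ip{bz}t=\ip z{b^*t}$.
\item Let $p$ be any family with $k$ columns. Let $u=\sum_\nu e_\nu t_\nu$ be a finite sum, where $t_\nu\in V$ and the $e_\nu$ are contractions with $e_\nu^*p\in V$. Then
\[[p+u]\approx[p]+[u]+\sum_\nu\ip{e_\nu^*p}{t_\nu}.\]
\end{enumerate}
\end{proposition}
\begin{proof}
For a contraction, part 2 is the exchange relation. The pairing of two stacks is the sum of the pairings of their blocks. So if $(b_1,\ldots,b_r)$ is a contraction, then
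\[\Big\langle\sum b_iz_i,\,t\Big\rangle=\sum\ip{z_i}{b_i^*t}=\sum\ip{b_iz_i}t.\]
Apply this to the contraction of Lemma~\ref{lem:crossing}.2 and the stack $(z;y;z)$, and subtract the case $y=0$. The result is $\ip{z+\eps y}t=\ip zt+\ip{\eps y}t$ for $y,z\in D$. By induction $\ip{z+v}t=\ip zt+\ip vt$ for $v\in V$. Additivity in $t$ now follows from the formal identity $\ip z{t+t'}+\ip t{t'}=\ip{z+t}{t'}+\ip zt$. This proves part 1, and part 2 for $b\in\fJ$ follows by additivity.

For part 3, add one more term $et$ to $u$. The exchange relation with $z=p+u$ gives
\[[p+u+et]\approx[p+u]+[et]+\ip{e^*p}t+\ip u{et}.\]
Since $[u]+[et]+\ip u{et}\approx[u+et]$, the claim follows by induction.
\end{proof}

\section{Commutative rings}\label{sec:comm}

In this section $B$ is commutative and the index set is a point. Multiplication by a scalar is then an endomorphism of $\cC_k$. Let $E$ be the set of products $a_ia_j$, where $a$ is a frame with one column and $i\neq j$. Let $F$ be the smallest face containing $[d\,1_k]$ for all $d\in E$.

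\begin{lemma}[{\bf Cancellation}]\label{lem:cancel}
If $h\in\U_k(B,J)$ and $[h]\approx[1_k]$, then $[h]=[1_k]$.
\end{lemma}
\begin{proof}
Put $X=[1_k]$ and $Y=[h]$, and write $b\cdot X$ for the action of a scalar. Since $1=h+(h^*-1)h$, applying \eqref{eq:DV} to the face generated by $Y$ shows that $X\leq NY$ for some integer $N$. By hypothesis $X+Z=Y+Z$, where we may take $Z=\sum_{\lambda=1}^\ell d_\lambda\cdot X$ with $d_\lambda=a_1^\lambda a_2^\lambda$ for one-column frames $a^\lambda$.

Let $\omega$ range over $\ell$-tuples of words of length $n$, where the letters of the $\lambda$th word are row indices of $a^\lambda$. Let $w_\omega$ be the product of all the corresponding entries. The column $(w_\omega)_\omega$ is a frame, so $X=\sum w_\omega\cdot X$ and $Y=\sum w_\omega\cdot Y$. We change the summands from $w_\omega\cdot X$ to $w_\omega\cdot Y$ one at a time. Such a change does not alter the sum, provided that the other summands add up to at least $w_\omega\cdot Z$.

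Fix $\omega$ and $\lambda$. If $n$ is large, some letter $i$ occurs at least $N$ times in the $\lambda$th word. Write $\{1,2\}=\{j,j'\}$ with $j\neq i$. Replacing one occurrence of $i$ by $j$ gives at least $N$ other tuples, all with the same product $w'$, and $w_\omega d_\lambda=w'a_i^\lambda a_{j'}^\lambda$. Either one of their summands is $w'\cdot X$, or all are $w'\cdot Y$. In both cases they add up to at least $w'\cdot X\geq w_\omega d_\lambda\cdot X$. Different $\lambda$ use different tuples, so the proviso always holds.
\end{proof}

The $i$th column of \eqref{eq:reflection} has the entries $a_i^*$, $1-a_ia_i^*$ and $-a_ja_i^*$ in different rows. Since
\[a_ja_i^*=(1-a_ia_i^*)\,a_ja_i^*+a_i\,(a_i^*\,a_ja_i^*),\]
the ideal generated by $E$ contains $J$. Hence $V$ contains all matrices with $k$ columns and entries in $J^2$.

Put $I=J^4$. Any $\Lambda\in\Mat_k(I)$ can be written as $\sum x_\nu^*y_\nu$ with rows $x_\nu,y_\nu$ over $J^2$. Each $x_\nu$ is a sum of contractions with entries in $J^2$, so Proposition~\ref{pr:pairing} gives
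\begin{equation}\label{eq:move}
[1_k+\Lambda]\approx[1_k]+[\Lambda]+\sum\ip{x_\nu}{y_\nu}.
\end{equation}
Let $\cA_0\subset\cA$ be the stabilizer of $[1_k]$. The case $\Lambda=0$ shows that $\Psi(\sum x_\nu^*y_\nu)=\sum\ip{x_\nu}{y_\nu}$ defines a homomorphism $\Psi\colon\Mat_k(I)\to\cA/\cA_0$. By symmetry it vanishes on $\Alt_k(I)$.

Define an abelian group
\[Q_k=I^{\oplus k}\times\big(\Mat_k(I)/\Alt_k(I)\big),\qquad(x,\Lambda)+(y,\Lambda')=(x+y,\ \Lambda+\Lambda'-x^*y),\]
where $x$ and $y$ are rows. Then $(x,\Lambda)\mapsto[x]+\Psi(\Lambda)$ is a homomorphism $Q_k\to\cA/\cA_0$. Let $\Delta_k(G)$ be its kernel. For $h=1+\xi\in\U_k(B,I)$, put
\[q(h)=(\one\xi,\ \xi-\xi^*T\xi)\in Q_k.\]

\begin{proposition}[{\bf Orbit criterion}]\label{pr:criterion}
For $h\in\U_k(B,J^4)$, we have $[h]=[1_k]$ if and only if $q(h)\in\Delta_k(G)$.
\end{proposition}
\begin{proof}
If $\xi_1,\ldots,\xi_k$ are the rows of $\xi$, then $[\xi]=\sum[\xi_i]\approx[\one\xi]-\sum_{i<j}\ip{\xi_i}{\xi_j}$. So \eqref{eq:move} gives $[h]\approx[1_k]+[\one\xi]+\Psi(\xi-\xi^*T\xi)$. Now apply Lemma~\ref{lem:cancel}.
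\end{proof}

By \eqref{eq:theta}, $q$ vanishes on $\Theta_k(J^4)$. With Lemma~\ref{lem:reduce}, this proves Theorem~\ref{thm:A} for commutative rings.

\section{Arbitrary rings (Proof of Theorem~\ref{thm:A})}\label{sec:main}

\subsection{An approximate unit}

Call a matrix $u$ \emph{$M$-small} if $u^{(M)}$ is a contraction. Our first lemma says that a large multiple of a sufficiently small matrix is a difference of two contractions.

\begin{lemma}\label{lem:small}
For each $i\geq0$ there are a polynomial $P_i\in\Z[t]$ and an integer $M$ such that, for every $M$-small $u$, both $uP_i(u^*u)$ and $uP_i(u^*u)-iu$ are contractions.
\end{lemma}
\begin{proof}
Extend $u$ to a frame $(u;w)$. The second factor below is a submatrix of \eqref{eq:reflection}, so
\[\Phi=\begin{pmatrix}w^*&0\\0&1\end{pmatrix}\begin{pmatrix}w&-wu^*\\u&1-uu^*\end{pmatrix}=\begin{pmatrix}1-u^*u&-(1-u^*u)u^*\\u&1-uu^*\end{pmatrix}\]
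is a contraction. The first block column of $\Phi^i$ is $(A_i(u^*u);\,uP_i(u^*u))$, where
\[A_0=1,\quad P_0=0,\quad A_{i+1}=(1-t)(A_i-tP_i),\quad P_{i+1}=A_i+(1-t)P_i.\]
So $uP_i(u^*u)$ is a contraction and $P_i(0)=i$. Therefore $uP_i(u^*u)-iu$ is a sum of $r$ terms $\pm(uu^*)^su$ with $s\geq1$, where $r$ depends only on $i$. If $u$ is $2$-small then $uu^*$ is a crossing. By Lemma~\ref{lem:crossing}.3 we may take $M=2^{r+1}$.
\end{proof}

Next we split $1$ into $N$ identical pieces and a remainder which nearly annihilates a given finite subset of $J$.

\begin{proposition}[{\bf Approximate unit}]\label{pr:unit}
Let $\Sigma$ be a finite set of $1\times1$ crossings. There is a constant $c$ such that for every power of two $N$, there are columns $W$ and $C$ with the following properties.
\begin{enumerate}
\item The stack $(W;C^{(N)})$ is a frame.
\item For $x\in\Sigma$ and $0\leq i\leq N^2$, the column $iWx$ is a signed sum of at most $c$ contractions $e$. For each of these and every crossing $\eps$, the matrix $\eps e^*W$ has the form $e'C$ with $e'$ a contraction.
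\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: a first splitting.} We find a one-column frame $a=(d;-d;w)$ such that the left ideal generated by the entries of $d$ contains $x^*$ for all $x\in\Sigma$. Start with $d$ empty and $w=1$, and treat the elements $x$ one at a time. Since $\eps=x^*w^*$ is a crossing, there is a frame $(\eps;-\eps;w')$. Replace $d$ by $(d;\eps w)$ and $w$ by $w'w$. In terms of the old $d$ and $w$ we have $x^*=2x^*d^*d+\eps w$, so $x^*$ lies in the new left ideal.

\textbf{Step 2: a commuting splitting.} This step is an algebraic form of the theory of two projections \cite{Ha}. Add zero rows to $w$ so that $a$ extends to a square frame $(a,a')$, and put $P=aa^*$. Then $(P;1-P)=(a\oplus a')(a,a')^*$ is a frame. Divide the rows of $a$ into the blocks $a_1=d$ and $a_2=(-d;w)$, and set
\[\alpha=\begin{pmatrix}P_{11}&0\\0&1-P_{22}\end{pmatrix},\qquad\beta=1-\alpha,\qquad\gamma=\begin{pmatrix}0&P_{12}\\P_{21}&0\end{pmatrix}.\]
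These matrices are self-adjoint, and they commute because $P^2=P$. Up to the order of its rows, $(\alpha;\beta;\gamma;-\gamma)$ is the direct sum of the two block columns of $(P;1-P)$. So it is a frame. By Step 1, each $x\in\Sigma$ equals $d^*y_0$ for some column $y_0$, and then
\[ax=\gamma y\qquad\text{for }y=(y_0;-y_0;0).\]
Fix an expression of each such $y$ as a signed sum of contractions.

\textbf{Step 3: iteration.} Let $b_n$ be the stack of the $2^n$ words of length $n$ in $\alpha$ and $\beta$. Applying the frame of Step 2 a total of $n$ times gives a frame whose blocks are $b_n$ and, for each $1\leq s\leq n$ and each sign, $\binom ns2^{s-1}$ copies of $\pm b_{n-s}\gamma^s$. Using $n+1$ in place of $n$, we see that $u=b_n\gamma$ is $(n+1)$-small.

Let $n\geq N$ be a power of two. Then $n$ divides $\binom ns2^{s-1}$, because $n$ divides $s\binom ns$ and $2^s\nmid s$. Let $W=b_na$, and let $C$ be the stack of $\binom ns2^{s-1}/N$ copies of each $\pm b_{n-s}\gamma^sa$. Part 1 holds, and $C$ contains $n/N$ copies of $v=b_{n-1}\gamma a$.

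We have $Wx=uy$. If $n$ is large, Lemma~\ref{lem:small} writes $iWx$ as a signed sum of a fixed number of contractions $e=uf(u^*u)y'$. Here $f$ is $P_i$ or $P_i-i$, and $y'$ is a summand of $y$. Since $\gamma$ commutes with $b_n^*b_n$, the matrix $u^*W=b_n^*b_n\gamma a$ is a contraction times $v$. Thus
\[\eps e^*W=\eps\,y'^*f(u^*u)\,u^*W=(\eps_1+\cdots+\eps_r)\,v\]
for crossings $\eps_\nu$, where $r$ is bounded in terms of $N$. If also $n/N\geq2^r$, Lemma~\ref{lem:crossing}.3 gives part 2.
\end{proof}

\subsection{Removing the catalysts}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $h=1+\xi\in\Theta_k(J^6)$, with $\Lambda$ as in \eqref{eq:theta}. By Lemma~\ref{lem:reduce} it suffices to show that $[h]=[1_k]$.

The letters $\eta,\eta'$ will stand for any of the matrices $\xi,\xi^*,\Lambda,\Lambda^*,T\xi,(T\xi)^*$. Their entries lie in $J^6$. So there is a finite $*$-stable set $\Sigma$ of $1\times1$ crossings such that each $\eta$ is a finite sum of products
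\begin{equation}\label{eq:six}
x\,\eps_1\eps_2\eps_3\eps_4\,x',\qquad x,x'\in\Sigma,\quad\eps_1,\ldots,\eps_4\text{ crossings of size }k\times k.
\end{equation}

\para{The families}
For each power of two $m\geq2$, choose a power of two $N\geq m$ so large that Lemma~\ref{lem:small} with $i=m$ applies to $N$-small matrices. Take $W$ and $C$ from Proposition~\ref{pr:unit}, and replace each by the direct sum of $k$ copies of itself. Put
\[\pi=W^*W,\qquad\kappa=C^*C,\qquad\tau=(N/m)\kappa.\]
These are elements of $B$ times $1_k$, so they commute with $T$. We have
\[1=\pi+N\kappa=\pi+m\tau,\qquad[1_k]=[W]+N[C],\qquad[h]=[Wh]+N[Ch].\]
We regard all of these as families in $m$. Everything below is valid for any index set on which $m$ is a function, and is compatible with reindexing. By the choice of $N$ we have $mC\in\fB$. For $j\leq N$ we have $j\kappa=(C^{(j)})^*C^{(j)}$, so $\tau$ and $m\tau$ are contractions and $[\tau]\leq(N/m)[C]$.

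Let $F$ be the face of families bounded by a constant multiple of $[C]+[\tau]$, and let
\[L=\fJ C+\fJ\tau\subset V.\]
Each contraction $e$ from Proposition~\ref{pr:unit}.2 satisfies $\fJ^2e^*W\subset L$. In particular $\fJ^2\,(ix\pi)\subset L$ for $x\in\Sigma$ and any family of integers $0\leq i\leq N^2$. Combining this with \eqref{eq:six} and $\eta=\eta\pi+m\eta\tau$, we obtain for any family of integers $0\leq j\leq N$:
\begin{equation}\label{eq:members}
\begin{aligned}
j\eta\pi&\in\fJ L,&\qquad C\eta&=C\eta\pi+(mC)\eta\tau\in\fJ L,\\
\tau\eta&=\tau\eta\pi+(m\tau)\eta\tau\in L,&\qquad jW\eta&=W(j\eta\pi)+(jmW\eta)\tau\in L.
\end{aligned}
\end{equation}

\para{Half of the pieces suffice to supply any catalyst}
We claim that every $Z\in F$ satisfies
\begin{equation}\label{eq:rich}
Z\leq\tfrac N2[C]\quad\text{and}\quad Z\leq\tfrac N2[Ch]\qquad\text{for all large }m.
\end{equation}
The first inequality holds because $[C]+[\tau]\leq(1+N/m)[C]$. By \eqref{eq:DV} and \eqref{eq:members}, both $Ch^*=C+C\xi^*$ and $\tau h^*=\tau+\tau\xi^*$ lie in $D$. So $[Ch^*]+[\tau h^*]\leq c'(1+N/m)[C]$ for a constant $c'$. Multiplying on the right by $h$ gives $[C]+[\tau]\leq c'(1+N/m)[Ch]$, and the second inequality follows.

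\para{The pairing depends only on the product}
Let $\cA_0\subset\cA$ be the stabilizer of $[W]$. We claim that
\[\Psi\Big(\sum x_\nu^*y_\nu\Big)=\sum\ip{x_\nu}{y_\nu}\qquad(x_\nu,y_\nu\in L)\]
is a well-defined homomorphism $L^*L\to\cA/\cA_0$. Suppose that $\sum x_\nu^*y_\nu=0$. By biadditivity we may assume that each $x_\nu$ is $\eps C$ or $\eps\tau$ for a crossing $\eps$. Then $x_\nu$ is a contraction, $mx_\nu\in\fJ$, and $x_\nu\pi=x_\nu-(mx_\nu)\tau\in L$. By Proposition~\ref{pr:pairing},
\[\sum\ip{x_\nu}{y_\nu}=\sum\ip{x_\nu\pi}{y_\nu}+\Big\langle\tau,\ \sum mx_\nu^*y_\nu\Big\rangle=\sum\ip{x_\nu\pi}{y_\nu}.\]
Now apply Proposition~\ref{pr:pairing}.3 with $p=W$, $e_\nu=Wx_\nu^*$ and $t_\nu=y_\nu$. Here $u=0$, so the last sum lies in $\cA_0$. This proves the claim. By symmetry of the pairing, $\Psi$ takes the same value on a matrix and on its adjoint.

\para{The effect of $h$ on each piece}
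By \eqref{eq:members} we can write $C\eta=\sum\eps_\nu y_\nu$ with $y_\nu\in L$. Then $\kappa\eta=\sum(\eps_\nu^*C)^*y_\nu\in L^*L$, and $\ip C{C\eta}$ represents $\Psi(\kappa\eta)$.

Next, $W\eta$ is a finite sum of products
\[(Wx\eps_1\eps_2)(\eps_3\eps_4x'\pi)\qquad\text{and}\qquad(mWx\eps_1\eps_2)(\eps_3\eps_4x'\tau).\]
Expanding $Wx$ and $mWx$ by Proposition~\ref{pr:unit}.2, we get $W\eta=\sum e_\nu t_\nu$, where the $e_\nu$ are contractions with $e_\nu^*W\in L$, and $t_\nu\in L$. So $\pi\eta=\sum(e_\nu^*W)^*t_\nu\in L^*L$, and Proposition~\ref{pr:pairing}.3 gives $[Wh]\approx[W]+[W\xi]+\Psi(\pi\xi)$.

The $k$ row blocks of $C\xi$ lie in $L$, and their sum is zero because $\one\xi=0$. As in the proof of Proposition~\ref{pr:criterion}, it follows that $[C\xi]$ represents $-\Psi(\xi^*\kappa T\xi)$. Likewise $[W\xi]$ represents $-\Psi(\xi^*\pi T\xi)$.

For $b\in B$ define
\[\Omega(b)=b\xi-\xi^*bT\xi-b\Lambda+\Lambda^*b.\]
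When $b$ is $\kappa$ or $\pi$, the matrices $b\Lambda$ and $\Lambda^*b$ are adjoint elements of $L^*L$, so they cancel under $\Psi$. We have shown that
\begin{equation}\label{eq:pieces}
[W]+[Ch]\approx[W]+[C]+\Psi(\Omega(\kappa)),\qquad[Wh]\approx[W]+\Psi(\Omega(\pi)).
\end{equation}
Moreover $\Omega(1)=0$ by \eqref{eq:theta}, so
\begin{equation}\label{eq:total}
\Omega(\pi)=-N\Omega(\kappa).
\end{equation}

\para{The errors do not accumulate}
We claim that $j\Omega(\kappa)\in L^*L$ for any family of integers $0\leq j\leq N$. This requires proof because $j$ is unbounded. From $1=\pi+N\kappa$ we get the identity
\[\eta\kappa-\kappa\eta=\pi\eta\kappa-\kappa\eta\pi.\]
Also
\[\Omega(\kappa)=\Omega(\kappa)-\kappa\Omega(1)=(\Lambda^*\kappa-\kappa\Lambda^*)-(\xi^*\kappa-\kappa\xi^*)T\xi.\]
So $j\Omega(\kappa)$ is a signed sum of four terms, of the forms
\begin{align*}
j\kappa\eta\pi&=C^*\cdot C(j\eta\pi),&j\pi\eta\kappa&=(j\kappa\eta^*\pi)^*,\\
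j\pi\eta\kappa\eta'&=(j\eta^*\pi)^*\cdot C^*(C\eta'),&j\kappa\eta\pi\eta'&=(W\eta^*C^*C)^*\cdot jW\eta'.
\end{align*}
Each lies in $L^*L$, by \eqref{eq:members} and the inclusion $C^*\fJ L\subset L^*L$.

\para{Converting the pieces one at a time}
Take as index set the pairs $(m,j)$ with $0\leq j\leq N$. Represent $\Psi(j\Omega(\kappa))$ by a difference $X_j-Y_j$ of elements of $F$. Choose a constant multiple $Z$ of $[C]+[\tau]$ with $X_j\leq Z$ for all $m$ and $j$, and choose $Z_j$ with $Z_j+X_j=Z+Y_j$. The family $Z_j$ lies in $F$ and represents $Z-\Psi(j\Omega(\kappa))$. By \eqref{eq:pieces},
\[[W]+[C]+Z_j\approx[W]+[Ch]+Z_{j+1}\]
as families indexed by the pairs with $j<N$. After adding one constant multiple of $[C]+[\tau]$ to every $Z_j$, this becomes an equality in $\cC_k$ for all $m$ and all $j<N$. Chaining these equalities gives
\begin{equation}\label{eq:chain}
[W]+(j-i)[C]+Z_i=[W]+(j-i)[Ch]+Z_j\qquad(0\leq i\leq j\leq N).
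\end{equation}

Put $H=N/2$, and restrict to large $m$. By \eqref{eq:rich} we can write $H[C]=U+Z_0$. Using \eqref{eq:chain} from $0$ to $H$,
\begin{equation}\label{eq:half}
[1_k]=[W]+H[C]+Z_0+U=\big([W]+U+Z_H\big)+H[Ch].
\end{equation}
Using \eqref{eq:chain} from $H$ to $N$,
\[\big([W]+U+Z_H\big)+Z_0=[W]+H[C]+Z_H=[W]+H[Ch]+Z_N.\]
By \eqref{eq:total}, $Z_N-Z_0$ represents $\Psi(\Omega(\pi))$. So \eqref{eq:pieces} gives
\[[W]+U+Z_H\approx[Wh]+H[Ch].\]
By \eqref{eq:rich}, adding $H[Ch]$ to both sides turns this into an equality for large $m$. Comparing with \eqref{eq:half}, we conclude that $[1_k]=[Wh]+N[Ch]=[h]$.
\end{proof}

\section{Integral domains (Proof of Theorem~\ref{thm:B})}

We return to the notation of \S\ref{sec:comm}. Let $\fb\subset B$ be the ideal generated by the elements $s-1$, where $s$ runs over the column sums of elements of $G$.

\begin{proposition}\label{pr:full}
Assume that $B$ is commutative and that $2$ is not a zero divisor. Then $[h]=[1_k]$ for all $h\in\U_k(B,2\fb\fb^*J^4)$.
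\end{proposition}
\begin{proof}
The map $\mu(x,\Lambda)=x^*x+\Lambda+\Lambda^*$ is a homomorphism $Q_k\to\Mat_k(B)$. We have $\mu(q(h))=\xi^*\xi+\xi+\xi^*=0$.

Let $a$ be a one-column frame with sum $s$, and let $x\in I^{\oplus k}$. Since $\sum[a_ix]=[x]$, the element $r_a(x)=\sum_i(a_ix,0)-(x,0)$ lies in $\Delta_k(G)$. It is killed by $\mu$, and it has the form $((s-1)x,\,b\,x^*x)$ for some $b\in B$.

We can therefore choose a sum $r$ of elements $r_a(2x)$ whose first coordinate is $\one\xi$. Then $q(h)-r=(0,2\Lambda)$ for some $\Lambda\in\Mat_k(I)$. Applying $\mu$ gives $\Lambda^*=-\Lambda$, so $2\Lambda\in\Alt_k(I)$. Thus $q(h)=r\in\Delta_k(G)$, and Proposition~\ref{pr:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Regard $K=2\fb\fb^*J^4$ as a $*$-stable ideal of $B(\Gamma)\subset R\times R$. By Proposition~\ref{pr:full} and Lemma~\ref{lem:reduce}, $\Gamma$ contains the commutator subgroup of $\U(B(\Gamma),K)$.

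The first projection $\pr\colon B(\Gamma)\to R$ is surjective. Since $\Gamma$ is not monomial, $\pr(J)\neq0$. The hypotheses on the all-ones row and column say that $\pr(\fb)\neq0$ and $\pr(\fb^*)\neq0$. Since $R$ is a domain of characteristic $\neq2$, we get $\pr(K)\neq0$.

If $\pr$ is injective, it transports the involution to $R$, and the second alternative holds with $\fa=\pr(K)$. Otherwise its kernel is $0\times\fc$ for a nonzero ideal $\fc\subset R$, and applying $*$ shows that $B(\Gamma)\supset\fc\times\fc$. Then $K\supset\fa\times\fa$ for $\fa=\pr(K)\fc\neq0$. Hence $\U(B(\Gamma),K)\supset\GL(R,\fa)$, and the first alternative holds.
\end{proof}

\section{The Noetherian property (Proof of Theorem~\ref{thm:C})}

We use \cite[Theorem~A]{CEFN} in the following form: the sub-FI-modules of a finitely generated FI-module over $\Z$ satisfy the ascending chain condition. In particular, if $A$ is a finitely generated abelian group, this condition holds for the $S_\infty$-stable subgroups of $\bigcup_nA^{\oplus n}$ and of $\bigcup_n\Mat_n(A)$.

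\begin{proposition}\label{pr:acc}
Let $R$ be as in Theorem~\ref{thm:C}, and let $\Gamma^1\subset\Gamma^2\subset\cdots$ be linear FI-groups over $R$. Then the chain $[\Gamma^i,S_\infty]$ stabilizes.
\end{proposition}
\begin{proof}
Let $G^i$ be the group attached to $\Gamma^i$ in \S\ref{sec:general}. The rings $B(G^i)$ and the ideals $J(G^i)$ form ascending chains in a finitely generated abelian group. So we may assume that they are constant, equal to $B$ and $J$. Put $I=J^4$.

\para{The images modulo $I$ stabilize}
The ascending chain condition on $S_\infty$-stable subgroups passes to extensions, so we may check it layer by layer. The kernel of $\U(B/I)\to\U(B/J)$ has a filtration whose layers embed in $\bigcup_n\Mat_n(J^s/J^{s+1})$ for $s=1,2,3$. These satisfy the condition.

Write $B/J$ as a finite product of rings with involution $B_t$, each having no self-adjoint idempotents other than $0$ and $1$. For a column $a$ of an element of $G^i$, the elements $a_l^*a_l$ become orthogonal idempotents with sum $1$ in $B_t$, and $a_l=a_la_l^*a_l$ there. So exactly one $a_l$ is nonzero in $B_t$. The image of $\Gamma^i$ modulo $J$ therefore lies in $\prod_t(B_t^\times\wr S_\infty)$. The group $(B/J)^\times$ is finitely generated, by Dirichlet's unit theorem and the filtration by powers of the nilradical. So the diagonal subgroup satisfies the chain condition. The remaining layers are copies of $S_\infty$, which has only three normal subgroups.

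\para{The groups $\Delta_k(G^i)$ stabilize}
Insertion of zero coordinates makes the groups $Q_k$ of \S\ref{sec:comm} into an FI-module, finitely generated in degree $\leq2$. An injection $[k]\to[k']$ induces a homomorphism $\cC_k\to\cC_{k'}$ which respects the faces $F$ and takes $[1_k]$ to a summand of $[1_{k'}]$. So the groups $\Delta_k(G^i)$ form a sub-FI-module of $Q_\bullet$. These submodules increase with $i$, since every relation among $G^i$-orbits also holds among $G^{i+1}$-orbits. Hence they stabilize.

\para{Conclusion}
Take $i$ so large that both chains have stabilized. Let $g\in\Gamma^{i+1}$ and $\sigma\in S_\infty$. Write $g=g_0h$ with $g_0\in\Gamma^i$ and $h\in\Gamma^{i+1}\cap\U(B,I)$, and choose $k$ so that $g_0$, $h$ and $\sigma$ are supported on the first $k$ coordinates. By Proposition~\ref{pr:criterion}, $q(h)\in\Delta_k(G^{i+1})=\Delta_k(G^i)$. The same proposition and Lemma~\ref{lem:reduce} give $h\oplus h'\in\Gamma^i$, and so $g\oplus h'\in\Gamma^i$. Thus $[g,\sigma]=[g\oplus h',\sigma]\in[\Gamma^i,S_\infty]$.
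\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The countable group $\Gamma$ is the union of a chain of finitely generated linear FI-groups. By Proposition~\ref{pr:acc}, to prove the first claim we may assume that $\Gamma$ is generated by the $S_\infty$-conjugates of finitely many elements $g_1,\ldots,g_r\in\GL_k(R)$.

Choose a permutation $\sigma$ taking $[k]$ to a disjoint set, and let $\Gamma'$ be generated by the $S_\infty$-conjugates of the $[g_l,\sigma]$. If $g$ and $g'$ are $S_\infty$-conjugates of the same $g_l$, then $g(g')^{-1}\in\Gamma'$, as we see by comparing both with a third conjugate of disjoint support. On any given element of $\Gamma'$, conjugation by $g^{\pm1}$ agrees with conjugation by $(g(g')^{-1})^{\pm1}$ when the support of $g'$ is far away. So $\Gamma'$ is normal in $\Gamma$, and $S_\infty$ acts trivially on $\Gamma/\Gamma'$. Therefore $[\Gamma,S_\infty]=\Gamma'$ is finitely generated. The second claim follows because $S_\infty$ acts trivially on $\Gamma/[\Gamma,S_\infty]$.
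\end{proof}

\begin{thebibliography}{CEFN}
\small

\bibitem[AGS]{AGS} S. Aaronson, D. Grier and L. Schaeffer, The classification of reversible bit operations, arXiv:1504.05155.

\bibitem[AGR]{AGR} M. Amy, A. N. Glaudell and N. J. Ross, Number-theoretic characterizations of some restricted Clifford$+T$ circuits, \emph{Quantum} 4 (2020), 252.

\bibitem[Ar]{Ar} W. Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977), 329--355.

\bibitem[Bak]{Bak} A. Bak, \emph{$K$-theory of forms}, Annals of Mathematics Studies 98, Princeton University Press, 1981.

\bibitem[BP]{BP} A. Bak and R. Preusser, The E-normal structure of odd dimensional unitary groups, arXiv:1506.08873.

\bibitem[Bas]{Bass} H. Bass, $K$-theory and stable algebra, \emph{Publ. Math. IH\'ES} 22 (1964), 5--60.

\bibitem[BA]{BA} A. Bouland and S. Aaronson, Generation of universal linear optics by any beamsplitter, arXiv:1310.6718.

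\bibitem[CEFN]{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, FI-modules over Noetherian rings, \emph{Geom. Topol.} 18 (2014), 2951--2984.

\bibitem[GS]{GS} B. Giles and P. Selinger, Exact synthesis of multiqubit Clifford$+T$ circuits, \emph{Phys. Rev. A} 87 (2013), 032332.

\bibitem[Ha]{Ha} P. R. Halmos, Two subspaces, \emph{Trans. Amer. Math. Soc.} 144 (1969), 381--389.

\bibitem[Je]{Je} E. Je\v{r}\'abek, Galois connection for multiple-output operations, arXiv:1612.04353.

\bibitem[KLR]{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao, \emph{Characterization problems in mathematical statistics}, Wiley, 1973.

\bibitem[Pr]{Pr} R. Preusser, The subnormal structure of classical-like groups over commutative rings, arXiv:2009.03057.

\bibitem[Sa]{Sa} A. Sawicki, Universality of beamsplitters, arXiv:1507.08255.

\bibitem[VP]{VP} N. A. Vavilov and V. A. Petrov, Overgroups of elementary symplectic groups, \emph{St. Petersburg Math. J.} 15 (2004), 515--543.

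\bibitem[Ve]{Ve} T. N. Venkataramana, Image of the Burau representation at $d$-th roots of unity, \emph{Ann. of Math.} 179 (2014), 1041--1083.

\bibitem[Vo]{Vo} E. Voronetsky, Groups normalized by the odd unitary group, arXiv:1902.08644.

\end{thebibliography}

\end{document}
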